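\documentclass[12pt]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm,fullpage}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\ba{{\bar\alpha}}
\def\bb{{\bar\beta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{titlepage}

\title{Finding the Largest Empty Rectangle\\ under Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a set $P$ of $n$ points, in an axis-parallel rectangle $B$,
that changes by insertions and deletions. We give a deterministic data
structure, of size $O(n\log^5 n)$, that maintains the largest-area
axis-parallel rectangle in $B$ with no point of $P$ in its interior, and
also finds the largest such rectangle containing a query point. Updates
and queries take $2^{O(\sqrt{\log n})}$ amortized time. Whether sublinear
time is possible was an open question, arising from work of Dumitrescu
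and Jiang~\cite{DJ}. The time becomes polylogarithmic for squares, and
also for rectangles if the updates are only insertions, only deletions,
or first-in first-out. In three dimensions we obtain a near-quadratic
algorithm for the static problem, and show that the dynamic problem needs
$n^{1/2-o(1)}$ time per operation under the online matrix-vector
conjecture.
\end{abstract}

\end{titlepage}

\section{Introduction}
\label{sec:intro}

Let $B$ be an axis-parallel rectangle and let $P\subset B$ be a set of
$n$ points. All rectangles in this paper are closed and axis-parallel,
and a rectangle is \emph{empty} if it lies in $B$ and has no point of $P$
in its interior. We allow points to be inserted into $P$ and deleted from
it, online. At all times we want to know the largest-area empty
rectangle, and to be able to find the largest-area empty rectangle that
contains a query point $q$.

For a fixed set $P$, the query problem was posed by Augustine \emph{et
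al.}~\cite{Aug}, whose solution uses $O(n^2\log n)$ storage. Kaplan and
Sharir~\cite{KS} (see also~\cite{KMNS}) reduced the storage to
$O(n\alpha(n)\log^3 n)$, with $O(n\alpha(n)\log^4 n)$ preprocessing time
and $O(\log^4 n)$ query time, where $\alpha(n)$ is the inverse Ackermann
function. Their structure is static. Dumitrescu and Jiang~\cite{DJ} based
a conditional algorithm for the largest empty box in $\reals^3$ on the
assumption that the query problem has a dynamic solution with sublinear
time per operation, and Chan~\cite{Chan21} records the existence of such
a solution as open. We know of no earlier sublinear bound for maintaining
the overall largest empty rectangle either.

The usual dynamization techniques do not apply here. The answer for a
union of two point sets cannot be recovered from the answers for the two
sets, and a single update can create or destroy $\Theta(n^2)$ maximal
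empty rectangles.

\paragraph{Our result.}
We solve both dynamic problems in subpolynomial time. Our structure is
deterministic and exact, uses $O(n\log^5 n)$ storage, and performs an
insertion, a deletion, or a query in $2^{O(\sqrt{\log n})}$ amortized
time (Theorem~\ref{thm:main}). The time drops to $\log^{O(1)}n$ when the
updates are only insertions, only deletions, or first-in first-out
(Theorem~\ref{thm:semi}), and for the largest empty \emph{square} under
arbitrary updates (Theorem~\ref{thm:square}). We do not know whether a
polylogarithmic bound holds for rectangles under arbitrary updates.

It follows that the largest empty box among $n$ points in $\reals^3$ can
be computed in $n^2\log^{O(1)}n$ time; the bound in~\cite{Chan21} is
$O(n^{5/2+\eps})$. We also show that our dynamic result does not extend
to $\reals^3$, unless the online matrix-vector conjecture fails.

In outline, we follow~\cite{KS} in reducing the problem to rectangles
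that contain a fixed origin. Their areas form an implicit matrix, and a
query asks for the maximum of a contiguous submatrix. One update may
change almost all the entries, so we make no attempt to keep submatrix
maxima up to date. We compute them on demand, by a recursion on pairs
consisting of a range of rows and a range of columns. The recursion
branches substantially only at certain \emph{essential} pairs, in which
each of the two ranges nearly determines the other, and we record the
answers for these pairs. Our central lemma says that any sequence of $m$
updates gives rise to only $O(m\log^3 n)$ distinct essential subproblems.
This reduces the whole problem, with polylogarithmic overhead, to queries
in which one side of the rectangle is prescribed. We answer these in a
tree of high degree, using a constant-size test that discards one of any
three blocks of candidates.

\paragraph{Related work.}
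The largest empty rectangle of a fixed set was computed in quadratic time
by Naamad \emph{et al.}~\cite{NLH}, in $O(n\log^3 n)$ time by Chazelle
\emph{et al.}~\cite{CDL}, in $O(n\log^2 n)$ time by Aggarwal and
Suri~\cite{AS}, and in $n2^{O(\log^* n)}\log n$ expected time by
Chan~\cite{Chan21}. Monotone matrix searching is applied to the problem
in~\cite{AS,KS}. Static submatrix maximum queries in Monge matrices were
developed in~\cite{KS,KMNS}, and solved optimally by Gawrychowski
\emph{et al.}~\cite{GMW}. In the dynamic setting, Chan~\cite{Chan20}
maintains the largest empty \emph{disk} in about $n^{11/12}$ time per
update, and Dallant and Iacono~\cite{DI} prove conditional polynomial
lower bounds for variants of that problem.

Several of our tools have precedents. Caching subproblems across updates
is a general idea in incremental computation~\cite{PT}. Splitting
lifetimes into canonical intervals is standard for offline
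problems~\cite{EO}; here it appears only in the analysis, and the
algorithm is online. A Voronoi-like diagram for rectangle areas goes back
to~\cite{CDL}. Our three-block test adapts the method of locating a point
in a tree-like Voronoi diagram by joining a vertex to its
sites~\cite{ABD}, and retaining two candidates at each level of a shallow
recursion resembles the planar distance oracle of~\cite{CGMW}.

\section{Preliminaries}
\label{sec:prelim}

We work in the real RAM model and do not assume general position. Every
insertion creates a new point, and ties in sorted lists are broken by
insertion time. Amortized bounds refer to sequences of updates and
queries that start from the empty set.

We rebuild everything, by inserting the current points into an empty
structure, as soon as the number of updates since the last rebuilding
exceeds half the size that $P$ had then. We may therefore assume that $n$
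is a fixed bound on the number of points ever inserted. To obtain
amortized update time $U$ and query time $U'$, it then suffices to bound
the total cost by $O(nU)$, plus $O(U')$ for each query.

\paragraph{Monge matrices.}
Recall that $M$ is \emph{Monge} if
$M_{ij}+M_{i'j'}\le M_{ij'}+M_{i'j}$ whenever $i<i'$ and $j<j'$.
The following lemma is a variant of the one used in~\cite{KS}.

\begin{lemma}\label{lem:monge}
Let $(x_i)$ and $(x'_j)$ be nondecreasing sequences, and let $(g_i)$ and
$(g'_j)$ be nonincreasing sequences. Then the matrix
$M_{ij}=(x_i+x'_j)(g_i+g'_j)$ is Monge. Consequently, if all the rows of
a set $X$ precede those of a set $Y$, and
$\max_{i\in X}M_{ij}\ge\max_{i\in Y}M_{ij}$ holds for some column $j$,
then it holds for all later columns. The same is true with rows and
columns interchanged.
\end{lemma}
\begin{proof}
For $i<i'$ and $j<j'$ we have
$$
M_{ij}+M_{i'j'}-M_{ij'}-M_{i'j}
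=(x_{i'}-x_i)(g'_{j'}-g'_j)+(x'_{j'}-x'_j)(g_{i'}-g_i)\le 0 .
$$
Thus $M_{ij}\ge M_{i'j}$ implies $M_{ij'}\ge M_{i'j'}$. Apply this to the
best row $i\in X$ of column $j$ and to every $i'\in Y$.
\end{proof}

\paragraph{Parametric search.}
An algorithm is \emph{affine} in some real parameters if it uses them
only to form affine functions of them and to test the signs of these
functions. The coefficients may depend on the outcomes of earlier tests,
but not otherwise on the parameters. We need the simplest form of
Megiddo's technique~\cite{Meg}, and include the proof because we will
apply it twice in a nested manner.

\begin{lemma}\label{lem:param}
Suppose that an algorithm, affine in $(\lambda,\mu)$, decides in time $T$
a predicate that is monotone in $\lambda$. Then, given $\mu$, the set of
values $\lambda$ at which the predicate holds (which is empty, a ray, or
$\reals$) can be computed in $O(T^2)$ time, by an algorithm that is affine
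in $\mu$. The endpoint of the ray is obtained as an affine function of
$\mu$.
\end{lemma}
\begin{proof}
Assume that the predicate is preserved when $\lambda$ decreases. We keep
an open interval $(\lambda^-,\lambda^+)$, initially $\reals$, such that
the predicate holds at $\lambda^-$ and fails at $\lambda^+$ whenever these
are finite, and simulate the algorithm for all $\lambda$ in this interval
at once. If it tests a function that changes sign at a point $\rho$ of
the interval, we run the algorithm at $\rho$, which is an affine function
of $\mu$, and replace the appropriate endpoint by $\rho$. The test now has
the same outcome throughout the interval. When the simulation ends, its
answer tells us whether the desired set is $(-\infty,\lambda^+)$ or
$(-\infty,\lambda^-]$.
\end{proof}

\section{The Data Structure}
\label{sec:ds}

\subsection{Reduction to rectangles containing an origin}
\label{sec:cells}

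We use a dynamic version of the range tree of~\cite{KS}. The internal
nodes of the primary tree hold all the points inserted so far, including
the deleted ones, in $x$-order. The vertical lines through these points
split $B$ recursively, so that each node has a closed vertical strip.
Each internal node has a secondary tree, whose internal nodes hold the
points of its subtree in $y$-order, and the horizontal lines through
these points split its strip recursively into rectangles.

These rectangles, and the strips of the primary leaves, are called
\emph{cells}; we ignore cells of zero area. The cell of a leaf is an
empty rectangle. The cell $C$ of an internal secondary node has an
\emph{origin} $o_C$, where the horizontal line of the node meets the
vertical line of its primary node. For such a cell we keep a \emph{cell
structure} on the set $P_C$ of points of $P$ in the interior of $C$. All
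these points are held in the subtree of the node. Given $q\in C$, the
cell structure returns an empty rectangle that contains $q$ and is at
least as large as every empty rectangle $R\subseteq C$ that contains $q$
and has $o_C$ in its interior. (If there is no such $R$, it may return
nothing.)

Let $R$ be an empty rectangle of positive area. Descend in the primary
tree as long as $R$ lies in the strip of a child. If this stops at an
internal node, descend in the same way in its secondary tree. We reach a
cell $C\supseteq R$ such that either $C$ belongs to a leaf, or $o_C$ is
interior to $R$. Hence we can answer a query by visiting the cells that
contain $q$, and taking the largest among the leaf cells and the outputs
of the cell structures. To maintain the overall largest empty rectangle,
we keep in a heap the leaf cells and the output of each cell structure
for $q=o_C$. We repeat this query whenever the cell structure is created
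or updated.

We balance the trees by partial rebuilding~\cite{Ov}. The heights are
then $O(\log n)$, and an insertion into a tree causes subtrees of
amortized total size $O(\log n)$ to be rebuilt. New cell structures are
filled by insertions. There are $O(s\log^2 n)$ such insertions for a
primary subtree of size $s$, and $O(s\log n)$ for a secondary one. Each
point is inserted into one primary tree and $O(\log n)$ secondary trees,
so the cell structures undergo $O(n\log^3 n)$ updates in all. The cell
structures that exist at any one moment have undergone only
$O(n\log^2 n)$ updates, at most two for each point in the subtree of
each. Finally, a query visits $O(\log^2 n)$ cells, since it follows at
most two nodes on each level of a tree.

\subsection{The matrix of a cell}
\label{sec:matrix}

Fix a cell $C$ and translate $o_C$ to $(0,0)$. For $p\in P_C$, let $x_p$
and $y_p$ be the \emph{absolute values} of its coordinates. Let $E$
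(east) be the list of points with positive first coordinate, and $W$ the
list of the others, both sorted by increasing $x_p$. Let $N$ be the list
of points with positive second coordinate, and $S$ the list of the
others, both sorted by increasing $y_p$. Each list ends with a
\emph{sentinel}, whose $x$- or $y$-value is the distance from the origin
to the corresponding edge of $C$. Inequalities, minima, and intervals of
elements refer to the order of their list.

For $i\in W\cup E$, let $t(i)$ be the first element of $N$ that is either
the sentinel or a point preceding $i$ in the list of $i$. Define
$b(i)\in S$ in the same way. Both are nonincreasing functions of $i$
along each list. For $i\in W$ and $j\in E$ put
$$
t(i,j)=\min\{t(i),t(j)\},\qquad b(i,j)=\min\{b(i),b(j)\},
$$
$$
R(i,j)=[-x_i,x_j]\times[-y_{b(i,j)},y_{t(i,j)}] ,
$$
and let $A_{ij}$ be the area of $R(i,j)$.

\begin{lemma}\label{lem:rect}
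Each $R(i,j)$ is empty. Every empty rectangle $R\subseteq C$ that has the
origin in its interior is contained in some $R(i,j)$.
\end{lemma}
\begin{proof}
A point of $P$ interior to $R(i,j)$ would precede $i$ or $j$, and would
also precede $t(i,j)$ or $b(i,j)$, contrary to the definitions. Now let
$R=[-a,a']\times[-d,d']$, with $a,a',d,d'>0$. Take the first $i\in W$
with $x_i\ge a$ and the first $j\in E$ with $x_j\ge a'$. A point $p$
preceding $i$ or $j$ has its first coordinate in $(-a,a')$. Since $R$ is
empty, $y_p\ge d'$ if $p\in N$, and $y_p\ge d$ if $p\in S$. The sentinels
of $N$ and $S$ satisfy the same inequalities, so $R\subseteq R(i,j)$.
\end{proof}

We store each list at the leaves of an AVL tree, and also use the name of
a node for the interval of elements below it. A node records the
endpoints of its interval, and the first of its points in each of the two
perpendicular lists. This lets us evaluate $t$ and $b$ in $O(\log n)$
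time. We adopt the following convention: \emph{whenever an update changes
anything in the subtree of a node, the node is destroyed and replaced by
one with a new name}. Each update thus creates $O(\log n)$ nodes.

By the monotonicity of $x_i$, $t(i)$, and $b(i)$ along each list, the
entries for which $q\in R(i,j)$ form a contiguous submatrix of $A$, which
we find by binary searches in $O(\log^2 n)$ time. By
Lemma~\ref{lem:rect}, the cell structure only has to find the maximum of
this submatrix.

\subsection{Submatrices in which one side of the rectangle is fixed}
\label{sec:fixed}

Fix a number $H$ larger than the side lengths of $B$. A \emph{profile} is
a dynamic list of items $i$, each carrying three numbers
$x_i,\alpha_i,\beta_i\in[0,H]$, sorted by $x_i$. Let $\ba(i)$ be the
minimum of $\alpha_{i'}$ over the items $i'$ that precede $i$, or $H$ if
there are none, and define $\bb(i)$ similarly. A \emph{profile query}
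specifies an interval $I$ of items and numbers $\xi,c,c'\in[0,H]$, and
asks for an item $i\in I$ that maximizes
\begin{equation}\label{eq:profile}
(x_i+\xi)\left(\min\{c,\ba(i)\}+\min\{c',\bb(i)\}\right).
\end{equation}
We implement profiles in Section~\ref{sec:profile}, and until then treat
them as black boxes.

We turn $W$ into a profile by putting $(\alpha_i,\beta_i)=(y_i,H)$ for
the points of $N$, $(H,y_i)$ for the points of $S$, and $(H,H)$ for the
sentinel. The other three lists become profiles symmetrically, with the
coordinates interchanged for $N$ and $S$. In each of the following two
cases we can find the maximum of a submatrix $[i_1,i_2]\times[j_1,j_2]$
with one profile query and $O(\log n)$ additional time.

\paragraph{(i) A single column or a single row.}
In column $j$, the entry $A_{ij}$ equals (\ref{eq:profile}) for the
profile of $W$, with $\xi=x_j$, $c=y_{t(j)}$, and $c'=y_{b(j)}$. A row is
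handled by the profile of $E$.

\paragraph{(ii) One of $t(i,j)$ and $b(i,j)$ is constant.}
Suppose that $t(i,j)=t_0$ throughout the submatrix. By monotonicity, we
can detect this by comparing $t(i_1,j_1)$ with $t(i_2,j_2)$. For $s\in S$,
let $\ell(s)$ (resp., $r(s)$) be the first element of $W$ (resp., $E$)
that is either the sentinel or a point preceding $s$ in $S$. Then
$s\le b(i,j)$ if and only if $i\le\ell(s)$ and $j\le r(s)$, because both
conditions say that no point preceding $s$ also precedes $i$ or $j$.

The maximum of the submatrix is the maximum of $(x_i+x_j)(y_s+y_{t_0})$
over its entries $(i,j)$ and over $s\le b(i,j)$. The possible values of
$s$ are those with $s\le b(i_1,j_1)$, and for each of them the best entry
is $(\min\{i_2,\ell(s)\},\min\{j_2,r(s)\})$. So we have to maximize
$$
(y_s+y_{t_0})\left(\min\{x_{i_2},x_{\ell(s)}\}
+\min\{x_{j_2},x_{r(s)}\}\right)
$$
over a prefix of $S$, and this is a query to the profile of $S$. A
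constant $b(i,j)$ is handled by the profile of $N$.

\subsection{General submatrices}
\label{sec:general}

A contiguous submatrix is a union of $O(\log^2 n)$ submatrices
$u\times v$, where $u$ is a node of the tree of $W$ and $v$ is a node of
the tree of $E$. We call the pair $(u,v)$ \emph{simple} if $u\times v$
falls under Section~\ref{sec:fixed}. In a pair that is not simple, both
nodes are internal.

Say that the top of an entry $(i,j)$ is \emph{eastern} if $t(i,j)$ is a
point of $E$, that is, if $t(j)<t(i)$, and \emph{western} otherwise. If
it is eastern, it remains so when $i$ decreases or $j$ increases. The
same definition and property apply to the bottom, with $b$ in place of
$t$. These two attributes make up the \emph{type} of the entry. The
\emph{impurity} of $(u,v)$ is the number of attributes (zero, one, or
two) that are not constant on $u\times v$, and the pair is \emph{pure} if
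its impurity is zero.

For each of the four types $\theta$, define a matrix $A^\theta$ on all of
$W\times E$ by the formula for $A$, with $t(i,j)$ replaced by $t(j)$ if
the top in $\theta$ is eastern and by $t(i)$ otherwise, and similarly for
$b(i,j)$. Lemma~\ref{lem:monge} applies to $A^\theta$, and $A$ agrees
with $A^\theta$ on the entries of type $\theta$.

\subsubsection{Answering a query}

Let $(u,v)$ be a pair that is not simple. Let $u'$ and $u''$ be the first
and second child of $u$, and let $i^*$ be the last element of $u'$. We
say that $u$ \emph{points into} $v$ in either of two situations:
\begin{itemize}
\item the pair is impure, and the entries $(i^*,j)$, for $j\in v$, are
not all of the same type;
\item the pair is pure, and the inequality
\begin{equation}\label{eq:cmp}
\max_{i\in u'}A_{ij}\ \ge\ \max_{i\in u''}A_{ij}
\end{equation}
holds for some, but not all, columns $j\in v$.
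\end{itemize}
The attributes are monotone in $j$, and for a pure pair so is
(\ref{eq:cmp}), by Lemma~\ref{lem:monge}. It therefore suffices to
examine the first and last columns of $v$, which takes $O(1)$ profile
queries and $O(\log n)$ additional time. We define symmetrically when $v$
points into $u$. The pair is \emph{essential} if each of its nodes points
into the other.

The \emph{key} of $(u,v)$ is the quadruple of names
$$
\bigl(u,\ v,\ t(i_1,j_1),\ b(i_1,j_1)\bigr),
$$
where $i_1$ and $j_1$ are the first elements of $u$ and $v$. For
$(i,j)\in u\times v$, the element $t(i,j)$ is the minimum of $t(i_1,j_1)$
and of the points of $N$ that precede $i$ within $u$ or precede $j$ within
$v$. The same holds for $b(i,j)$. Thus \emph{the key determines the
submatrix}, no matter what has happened to the other points. We keep a
dictionary, as a balanced search tree, that maps keys to the maximum
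entries of their submatrices. Updates do not touch the dictionary.

We find the maximum of $u\times v$ by the following recursive procedure.
\begin{enumerate}
\item If the pair is simple, proceed as in Section~\ref{sec:fixed}.
\item Suppose that it is neither simple nor essential, say because $u$
does not point into $v$; the other case is symmetric. If the pair is
pure, recurse only on $(u',v)$ when (\ref{eq:cmp}) holds throughout $v$,
and only on $(u'',v)$ when it fails throughout $v$. If the pair is
impure, recurse on both and return the larger answer.
\item If the pair is essential, look up its key and return the stored
answer. If the key is missing, first recurse on $(u',v)$ and $(u'',v)$,
and store the larger answer under the key.
\end{enumerate}
Correctness follows from the preceding discussion.

\begin{lemma}\label{lem:calls}
A call to the procedure leads to $O(\log^2 n)$ calls, not counting the
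recursions started in step~3.
\end{lemma}
\begin{proof}
Consider an impure pair in step~2. If the top is eastern throughout
$\{i^*\}\times v$ then it is eastern throughout $u'\times v$. Otherwise
it is western throughout $\{i^*\}\times v$, and hence throughout
$u''\times v$. The same applies to the bottom. So the impurities of
$(u',v)$ and $(u'',v)$ add up to at most that of $(u,v)$, and each of the
$O(\log n)$ levels of the recursion has at most two impure pairs. A pure
pair makes at most one recursive call, again on a pure pair. The pure
pairs therefore form paths of length $O(\log n)$, each starting at the
initial pair or at a child of an impure pair.
\end{proof}

\subsubsection{Counting the essential pairs}

Each key is missing from the dictionary at most once, so it remains to
bound the number of keys. This is the main step of the analysis.

\begin{lemma}\label{lem:keys}
During a sequence of $m\le 2n$ updates of an initially empty cell
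structure, the essential pairs have only $O(m\log^3 n)$ distinct keys.
\end{lemma}
\begin{proof}
Number the successive states of the structure $0,\ldots,m$, and call them
\emph{moments}. The \emph{objects} are the $O(m)$ list elements and the
$O(m\log n)$ tree nodes that ever exist. Each object exists during an
interval of moments. Partition this interval into $O(\log n)$ dyadic
intervals, the \emph{pieces} of the object.

For a dyadic interval $\tau$, let $P_\tau$ be the set of points that
exist throughout $\tau$. We use the subscript $\tau$ for the lists,
functions, and matrices defined by $P_\tau$ in place of $P_C$. A node
that exists throughout $\tau$ is an interval of the corresponding list of
$P_\tau$. Since all these nodes are present in the trees simultaneously,
\begin{equation}\label{eq:depth}
\mbox{each element lies in only $O(\log n)$ nodes that exist throughout
$\tau$.}
\end{equation}

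For each key $(u,v,p,p')$ to be counted, fix a moment at which it is the
key of an essential pair. Each of its four objects has a piece containing
this moment, and these four pieces are nested. Let $\tau$ be the
shortest. We say that the key \emph{belongs to} $\tau$, and we charge it
to one of its objects that has $\tau$ as a piece.

All four objects exist throughout $\tau$. At the chosen moment, for each
$(i,j)\in u\times v$, the element $t(i,j)$ is either $p$ or a point of
$u$ or $v$, so it lies in $N_\tau$. Since $P_\tau$ is a subset of the
current set $P_C$, it follows that $t_\tau(i,j)=t(i,j)$. In the same way
$b_\tau(i,j)=b(i,j)$. Hence the entries of $u\times v$ have the same
values and types with respect to $P_\tau$ as at the chosen moment. In
particular, a key belonging to $\tau$ is determined by its two nodes.

\medskip\noindent\emph{Keys containing a given node.}
Fix $\tau$ and $u$, and consider the following six predicates of
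$j\in E_\tau$, all evaluated with respect to $P_\tau$: the top of
$(i^*,j)$ is eastern; the bottom of $(i^*,j)$ is eastern; and, for each
type $\theta$, inequality (\ref{eq:cmp}) holds in the matrix
$A_\tau^\theta$. They depend only on $u$ and $\tau$, and each of them,
once true, stays true as $j$ increases. If a key $(u,v,p,p')$ belongs to
$\tau$ then, since $u$ points into $v$, one of the six predicates is not
constant on $v$. So $v$ contains the first element of $E_\tau$ at which
this predicate is true. By (\ref{eq:depth}) there are $O(\log n)$ such
nodes $v$. The argument for a fixed $v$ is symmetric, because $v$ also
points into $u$. Thus each node occurs in $O(\log n)$ keys belonging to
$\tau$.

\medskip\noindent\emph{Keys containing a given element.}
Fix $\tau$ and $p\in N_\tau$, and let $(u,v,p,p')$ belong to $\tau$. The
pair is not simple, so $t$ is not constant on $u\times v$, and one of the
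two nodes, say $u$, contains a point that precedes $p$ in $N$. No such
point precedes the first element $i_1$ of $u$, since $p=t(i_1,j_1)$.
Hence $u$ contains the first point of $W_\tau$ that precedes $p$ in
$N_\tau$. This point depends only on $p$ and $\tau$, so (\ref{eq:depth})
leaves $O(\log n)$ choices for $u$, each occurring in $O(\log n)$ keys.
The same count applies when the node is $v$, and to an element
$p'\in S_\tau$. Thus each element occurs in $O(\log^2 n)$ keys belonging
to $\tau$.

\medskip
The nodes have $O(m\log^2 n)$ pieces in total, each receiving $O(\log n)$
charges. The elements have $O(m\log n)$ pieces, each receiving
$O(\log^2 n)$ charges. The lemma follows.
\end{proof}

By Lemmas~\ref{lem:calls} and~\ref{lem:keys}, a cell structure that
undergoes $m$ updates and $m'$ queries makes $O(m\log^5 n+m'\log^4 n)$
calls to the procedure, and its dictionary has size $O(m\log^3 n)$. Each
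call takes $O(1)$ profile queries and $O(\log n)$ additional time.
Substituting the counts from Section~\ref{sec:cells} gives the following
reduction.

\begin{lemma}\label{lem:reduction}
If updates and queries of the profiles take amortized time $Q\ge\log n$,
then the whole structure has amortized update time $O(Q\log^8 n)$ and
amortized query time $O(Q\log^6 n)$. It consists of profiles with
$O(n\log^2 n)$ items in total, and $O(n\log^5 n)$ additional storage.
\end{lemma}

\subsection{Maintaining a profile}
\label{sec:profile}

For a nonincreasing function $g$ on the items of a profile, and an
interval $X$ of items, put
$$
f_i(\xi,\eta)=(x_i+\xi)(g(i)+\eta),\qquad
F_X(\xi,\eta)=\max_{i\in X}f_i(\xi,\eta).
$$
To \emph{evaluate} $F_X$ at a point of $[0,H]\times\reals$ means to find
a maximizing item $i$, together with $g(i)$. The term $\xi\eta$ cancels
in a difference $f_i-f_e$, so this difference is an affine function, in
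which $\eta$ has coefficient $x_i-x_e$.

\subsubsection{Discarding one of three blocks}

\begin{lemma}\label{lem:test}
Let $X,Y,Z$ be disjoint nonempty intervals of items, in this order.
Suppose that $F_X$, $F_Y$, and $F_Z$ can be evaluated in time $T$ by an
algorithm that is affine in $(\xi,\eta)$. Then in $O(T^4)$ time we can
construct an affine test, of constant size, which for any
$(\xi,\eta)\in[0,H]\times\reals$ names one of $F_X,F_Y,F_Z$ whose value at
$(\xi,\eta)$ is at most the maximum of the other two.
\end{lemma}
\begin{proof}
Say that $Y$ \emph{wins} at a point if $F_Y\ge\max\{F_X,F_Z\}$ there. Let
$\Xi$ be the set of $\xi\in[0,H]$ such that $Y$ wins at $(\xi,\eta)$ for
some $\eta$. It is a finite union of projections of closed convex
polyhedra, so it is closed. If it is empty, the test always names $F_Y$.

Otherwise let $\xi^*=\max\Xi$, let $Y$ win at $(\xi^*,\eta^*)$, and let
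$e\in Y$ attain $F_Y$ there. Let $\gamma$ be the segment that joins
$(\xi^*,\eta^*)$ to $(-x_e,-g(e))$. For every $i\in X\cup Y\cup Z$, the
affine function $f_i-f_e$ is nonpositive at the first endpoint of
$\gamma$. At the second endpoint it equals $(x_i-x_e)(g(i)-g(e))$, which
is also nonpositive. Hence $f_e\ge f_i$ along all of $\gamma$. Since
$-x_e\le 0$, this shows in particular that $\Xi=[0,\xi^*]$.

The test is as follows. If $\xi>\xi^*$, it names $F_Y$. Otherwise it
takes a point $(\xi,\eta')$ of $\gamma$, with $\eta'=\eta^*$ if $\gamma$
is vertical. If $\eta\ge\eta'$, it names $F_X$. This is correct because,
for $i\in X$, the difference $f_i-f_e$ is nonincreasing in $\eta$, and so
$F_X\le f_e\le F_Y$ at $(\xi,\eta)$. If $\eta<\eta'$, it names $F_Z$, for
the symmetric reason.

It remains to compute $\xi^*$, $\eta^*$, and $e$. For fixed $\xi$, each
of the predicates $F_Y\ge F_X$ and $F_Y\ge F_Z$ is monotone in $\eta$.
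We compute their two solution sets by Lemma~\ref{lem:param} and check
whether they intersect. This decides whether $\xi\in\Xi$, in $O(T^2)$
time, by an algorithm that is affine in $\xi$. If we declare the answer
to be true for $\xi<0$ and false for $\xi>H$, it is monotone in $\xi$, and
a second application of Lemma~\ref{lem:param} finds $\Xi$ in $O(T^4)$
time. One more run at $\xi^*$ yields $\eta^*$, and then $e$.
\end{proof}

\subsubsection{A tree of high degree}

Put $k=2^{\lceil\sqrt{\log n}\,\rceil}$. We store the items at the leaves
of a B-tree whose internal nodes have at most $2k$ children and, except
for the root, at least $k$. Its height is $h=O(\sqrt{\log n})$, and an
update changes the subtrees of only $O(1)$ nodes on each level. Each node
stores its first and last items and the smallest $\alpha_i$ and $\beta_i$
in its subtree.

For a node $w$, define $\ba_w$ and $\bb_w$ like $\ba$ and $\bb$, but
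using only the items below $w$, and let
$$
G_w=\{0,\ \ba_w,\ \bb_w,\ \ba_w+\bb_w\} .
$$
A \emph{basic query} at $w$ specifies $g\in G_w$, an interval $I$ of items
below $w$, and a point $(\xi,\eta)\in[0,H]\times\reals$, and asks to
evaluate $F_I$ at that point.

For $c\in[0,H]$, the function $\min\{c,\ba_w(i)\}$ equals $c$ up to and
including the first item with $\alpha_i<c$ (everywhere, if there is no
such item), and equals $\ba_w(i)$ after it. This item can be found in
$O(kh)$ time, and the same holds for $\bb_w$. We use this observation
twice. First, it reduces a profile query to at most three basic queries
at the root. Second, on the items of a child $z$ of $w$ we have
$\ba_w=\min\{c,\ba_z\}$ and $\bb_w=\min\{c',\bb_z\}$, where $c$ and $c'$
are the minima over the earlier children. So, for each $g\in G_w$, the
items of $z$ split into at most three intervals, called \emph{blocks}, on
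each of which $g=g'+d$ for some $g'\in G_z$ and some constant $d$. For an
interval $X$ inside a block, evaluating $F_X$ at $(\xi,\eta)$ is one
basic query at $z$, with the function $g'$ and the point $(\xi,\eta+d)$.

A node of height at most two answers a basic query by scanning its
$O(k^2)$ items. A higher node $w$ stores, for each $g\in G_w$, its at most
$6k$ blocks, and the test of Lemma~\ref{lem:test} for every triple of
them. To answer a basic query, it lists the blocks contained in $I$. As
long as three or more remain, it applies the test of any three and
discards the block that the test names, which does not change the
maximum. It then recurses on the at most two remaining blocks and on the
at most two partial blocks at the ends of $I$, and compares the results.
This algorithm is affine in $(\xi,\eta)$. Its running time $T_j$ at
height $j$ satisfies $T_j\le 4T_{j-1}+O(k)$, so
$$
T_h=O(k^2 4^h)=2^{O(\sqrt{\log n})} .
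$$

The data at a node depend only on its subtree. After an update we
recompute them from scratch at the $O(h)$ affected nodes, from the bottom
up. The tests of a node are constructed using basic queries at its
children, which are already up to date. By Lemma~\ref{lem:test}, an update
takes $O(hk^3T_h^4)=2^{O(\sqrt{\log n})}$ time.

A node of height at least three uses $O(k^2)$ storage per child. In a
profile of $m$ items there are $O(m/k^2)$ such children, so the storage
is $O(m)$. Applying Lemma~\ref{lem:reduction} with
$Q=2^{O(\sqrt{\log n})}$, we arrive at our main theorem.

\begin{theorem}\label{thm:main}
A set of $n$ points in a rectangle $B$ can be maintained under insertions
and deletions by a deterministic data structure of size $O(n\log^5 n)$,
which keeps a largest-area empty rectangle at all times, and finds a
largest-area empty rectangle containing any query point $q\in B$. Each
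update and each query takes $2^{O(\sqrt{\log n})}$ amortized time.
\end{theorem}

\section{Cases with polylogarithmic bounds}
\label{sec:polylog}

Only the profiles contribute more than a polylogarithmic factor to
Theorem~\ref{thm:main}. We describe two settings in which they can be
implemented faster.

\paragraph{Restricted updates.}
Call an item $i$ an \emph{$\alpha$-record} if $\alpha_i<\ba(i)$, and call
$(x_i,\ba(i))$ its \emph{corner}. The function $\ba$ changes only
immediately after an $\alpha$-record. Define $\beta$-records and their
corners similarly. We show that a profile query can be answered in
$\log^{O(1)}n$ time, and that an update which creates or destroys
$\Delta$ records takes $(1+\Delta)\log^{O(1)}n$ amortized time.

We keep the items at the leaves of an AVL tree with subtree minima, and
the records of each kind in a search tree. After an update, each created
or destroyed record is found in $O(\log n)$ time. The corner of a record
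depends only on the record and its predecessor among the records of its
kind, so $O(1+\Delta)$ corners change. As in Section~\ref{sec:profile}, a
profile query reduces to at most three evaluations of functions $F_I$,
with $g\in\{0,\ba,\bb,\ba+\bb\}$ and $\eta\ge0$. Moreover, $\eta=0$ when
$g=\ba+\bb$. For $g=0$ the last item of $I$ is optimal.

For $g=\ba$, the maximum is attained at the last item of $I$ or at an
$\alpha$-record in $I$, because $f_i$ is nondecreasing in $i$ wherever
$g$ is constant. The corner of a record defines a plane, the graph of
$f_i-\xi\eta$. Chan~\cite[Section~4]{Chan20} maintains a set of $n$ planes
in $\reals^3$, deterministically and in $O(\log^4 n)$ amortized time per
update, so that the highest plane over a point $(\xi,\eta)$ is found in
$O(\log^2 n)$ time. His query algorithm consists of point locations in
planar straight-line subdivisions and comparisons between planes, so it
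is affine. We attach this structure to every node of the search tree of
the $\alpha$-records, and balance that tree by partial rebuilding. Then
$F_I$ is evaluated in $O(\log^3 n)$ time, and changing a corner takes
polylogarithmic amortized time. The case $g=\bb$ is symmetric.

For $g=\ba+\bb$ and $\eta=0$ we split $I$ into $O(\log n)$ nodes $w$ of
the AVL tree, and evaluate each $F_w$. This is immediate at a leaf. If
$w$ contains no $\alpha$-record then $\ba$ is constant on $w$, and we are
in the case $g=\bb$, with this constant as $\eta$. The situation is
symmetric if $w$ contains no $\beta$-record. Any other node, with
children $w'$ and $w''$, stores the set of $\xi\in[0,H]$ for which
$F_{w'}(\xi,0)\ge F_{w''}(\xi,0)$, in the manner of Overmars and van
Leeuwen~\cite{OvL}. An evaluation thus follows a single path, takes
polylogarithmic time, and is affine in $\xi$. The slopes $g(i)$ of the
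functions $f_i(\xi,0)$ are nonincreasing in $i$, so the stored predicate
is monotone in $\xi$, and Lemma~\ref{lem:param} computes it in
polylogarithmic time from the children.

After an update we recompute this information, from the bottom up, at the
nodes whose subtrees have changed and at the ancestors of the items that
gained, lost, or changed a corner. There are $O((1+\Delta)\log n)$ such
nodes. Any other node with records of both kinds has the same items as
before, and the same value of $\ba$ at its first $\alpha$-record. Hence
$\ba$ is unchanged on it, and so is $\bb$, and its stored set is still
valid.

We finally bound the number of record changes in the three models of the
next theorem. Each profile undergoes an initial phase of insertions,
followed by a subsequence of the updates of $P$. An item $i$ with
$\alpha_i<H$ is an $\alpha$-record exactly when it is not \emph{blocked}
by a preceding item $i'$ with $\alpha_{i'}\le\alpha_i$. Its status
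changes at most once during a run of insertions, and at most once during
a run of deletions. Under first-in first-out updates, the items older
than $i$ that block it can only leave, and the younger ones outlive it, so
its status changes at most twice. In all cases $\Delta$ is amortized
$O(1)$, and Lemma~\ref{lem:reduction} gives:

\begin{theorem}\label{thm:semi}
Suppose that the updates are all insertions, or are insertions followed
by deletions, or that each deletion removes the oldest point of $P$. Then
the operations of Theorem~\ref{thm:main} can be performed in
$\log^{O(1)}n$ amortized time.
\end{theorem}

\paragraph{Squares.}
A rectangle of width $a$ and height $d$ that contains $q$ also contains a
square of side $\min\{a,d\}$ that contains $q$. So we may look for the
empty rectangle that maximizes $\min\{a,d\}$.
Sections~\ref{sec:cells}--\ref{sec:general} use only that the objective
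is symmetric and nondecreasing in $a$ and $d$, and satisfies
Lemma~\ref{lem:monge}. To verify the lemma for the new objective, write
$$
2\min\{x_i+x'_j,\ g_i+g'_j\}
=(x_i+g_i)+(x'_j+g'_j)-\bigl|(x_i-g_i)+(x'_j-g'_j)\bigr| .
$$
The first two terms cancel in the Monge inequality. The last one, with
its minus sign, is a concave function of the sum of a nondecreasing row
term and a nondecreasing column term, so it is Monge. A profile query now
maximizes the minimum of the two factors in (\ref{eq:profile}), one
nondecreasing and one nonincreasing. A binary search does this in
$O(\log^2 n)$ time, using an AVL tree with subtree minima. Hence:

\begin{theorem}\label{thm:square}
Under arbitrary insertions and deletions, a largest empty axis-parallel
square can be maintained in $O(\log^{10}n)$ amortized time per update, and
a largest one containing a query point can be found in $O(\log^8 n)$
amortized time.
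\end{theorem}

\section{Empty boxes in three dimensions}
\label{sec:3d}

Now let $B$ be an axis-parallel box in $\reals^3$ containing $n$ points.
The bottom and top faces of a largest empty box lie at heights of points
or of faces of $B$. For each possible bottom height we sweep the top face
upwards, inserting the projections of the points that lie strictly
between the two heights into the structure of Theorem~\ref{thm:semi}. At
each possible top height, the structure holds the best base for the box.
This gives:

\begin{theorem}\label{thm:box}
A largest-volume empty axis-parallel box among $n$ points in a box in
$\reals^3$ can be computed deterministically in $n^2\log^{O(1)}n$ time.
\end{theorem}

We turn to the dynamic problem in $\reals^3$. In the \emph{online
vector-matrix-vector problem} we are given a Boolean $r\times r$ matrix
$M$, and then $r$ pairs of Boolean vectors $(u,v)$. For each pair, before
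seeing the next, we must decide whether $u_i=M_{ij}=v_j=1$ for some $i$
and $j$. Henzinger \emph{et al.}~\cite{HKNS} show that their online
matrix-vector conjecture rules out total time $O(r^{3-\eps})$ for this
problem, for every $\eps>0$. We encode $M$ as a grid of points, as is done
for other geometric problems in~\cite{DI}.

Let $B=[-1,1]^3$ and $\delta=1/(100r)$. Put $a_0=0$ and, for
$1\le i,j\le r$,
$$
a_i=1-3\delta(r-i),\qquad s_i=1-\delta i,\qquad
z_{ij}=\frac{6}{(a_i+s_j)(a_j+s_i)}-1 .
$$
Both factors in the denominator lie in $[1.96,2]$, so
$z_{ij}\in[0.5,0.6]$. Increasing $i$ or $j$ by one adds $3\delta$ to one
factor and subtracts $\delta$ from the other. This increases the
denominator by more than $3\delta$, and so decreases $z_{ij}$ by more than
$18\delta/16>\delta$. Hence the numbers
$$
\zeta_{ij}=z_{ij}-\tfrac{\delta}{2}(1-M_{ij}),\qquad
\sigma_i=s_i-\tfrac{\delta}{2}(1-u_i),\qquad
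\sigma'_j=s_j-\tfrac{\delta}{2}(1-v_j)
$$
are positive and decreasing in each index. Let $P$ consist of the
$n=r^2+2r$ points
$$
(a_{i-1},a_{j-1},\zeta_{ij}),\qquad (a_{i-1},-\sigma_i,0),\qquad
(-\sigma'_j,a_{j-1},0),
$$
whose coordinates are rationals with $O(\log r)$ bits.

A box in $B$ that does not have the origin in its interior has volume at
most $4$. Consider a box $[-x',x]\times[-y',y]\times[-z',z]$ that does,
with $x\in(a_{i-1},a_i]$ and $y\in(a_{j-1},a_j]$. It is empty exactly when
$z\le\zeta_{ij}$, $y'\le\sigma_i$, and $x'\le\sigma'_j$. The largest such
box has volume
$$
(a_i+\sigma'_j)(a_j+\sigma_i)(1+\zeta_{ij})\ \le\ 6 ,
$$
with equality if and only if $u_i=M_{ij}=v_j=1$. After $r^2$ initial
insertions, each pair $(u,v)$ is therefore decided by at most $4r$ updates
and one query. There are $O(r^2)$ operations in all, so amortized time
$O(n^{1/2-\eps})$ would give total time $O(r^{3-2\eps})$. We conclude:

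\begin{theorem}\label{thm:lower}
Unless the online matrix-vector conjecture is false, there is no $\eps>0$
for which a largest empty box in $\reals^3$, or a largest one containing a
query point, can be found under insertions and deletions in
$O(n^{1/2-\eps})$ amortized time per operation.
\end{theorem}

\end{document}
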